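\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ra{\rangle}
\def\la{\langle}

\begin{document}

\title{Time crystals: exact and stable subharmonic motion of a bouncing condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultra-cold atoms bouncing on an oscillating mirror are expected to form a discrete time crystal whose period is $s$ times that of the mirror. The evidence comes from few-mode models and from simulations over finite times. Here we give a proof, valid for every $s\ge2$, for a mirror that carries a lid above the highest point of the orbit. The lid height must satisfy a commensurability condition, the drop height is large and the interactions are weak. We show that the full Gross-Pitaevskii equation has an exact solution of period $sT$, a wavepacket that bounces forever. It exists for attractive and for repulsive atoms, is stable against all Bogoliubov excitations, and survives small changes of the drive. The exact $N$-body evolution follows this solution for a time that grows at least as a power of $N$. The lifetime therefore diverges in the thermodynamic limit at fixed parameters, without any secular approximation or truncation of modes.
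\end{abstract}

\maketitle

\section{Introduction}

A time crystal is a many-body system in which interactions select a periodic motion that the Hamiltonian does not impose \cite{Wilczek}. In a system driven with period $T$, the selected period can be a multiple $sT$. Such discrete time crystals were proposed for atoms bouncing on an oscillating mirror \cite{Sacha} and for spin chains \cite{spins}, and were first observed with spins \cite{exp}. For this motion to define a phase, it has to withstand small changes of the parameters, and its lifetime has to diverge with the number $N$ of particles.

Bouncing atoms are of special interest because $s$ can be large. Giergiel, Kosior, Hannaford and Sacha \cite{GKHS} worked out the conditions for $s=40$. They used the secular approximation and an $s$-mode model, and integrated the Gross-Pitaevskii equation (GPE) over about $10^4$ driving periods. The mean-field analysis was later extended to $s\approx20$--$100$ and to soft mirrors \cite{big}. Quantum fluctuations were studied for $s=2$ by Bogoliubov and truncated Wigner simulations and in a two-mode theory \cite{fluct}. These studies do not control the infinitely many remaining modes for infinite time. Their quasi-energies are folded into one Floquet zone, where they can resonate with the condensate. Stability has been proved for bosons on a ring in a rotating potential, because there a change of frame removes the time dependence \cite{ring}. The authors of Ref.~\cite{ring} point out that for bouncing atoms the limits of infinite time and infinite $N$ remain unproven.

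In the present paper we treat these limits for bouncing atoms, where no such frame is available. We construct an exactly periodic, linearly stable solution of the full GPE for every $s$, and prove that the many-body lifetime diverges with $N$. We need one addition to the setup of Ref.~\cite{GKHS}: a lid that moves with the mirror, as in a shaken box \cite{box}. The bouncing wavepacket is exponentially small at the lid, whose role is to control highly excited atoms. The result is asymptotic in the drop height and does not cover the numerical parameters of Ref.~\cite{GKHS}.

Several ingredients are adapted from earlier work. Non-dispersive wavepackets are reviewed in Ref.~\cite{BDZ}. Commensurate periods have long been used to avoid small divisors \cite{Rabinowitz}, and they underlie quantum resonance \cite{IS}. We also use Howland's commutator method \cite{Howland}, exclusion of resonant parameters \cite{CW}, continuation from uncoupled sites \cite{MA}, Krein signatures \cite{YS}, and the excitation representation of Refs.~\cite{LNS,NN}. Long-time Bogoliubov approximations for undriven gases are given in Ref.~\cite{long}. The step that makes these tools applicable here is that the bouncing wavepacket has a larger mean height than the states with which it can resonate. A slight detuning then removes all the harmful resonances.

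The paper is organized as follows. Section~\ref{sys} describes the system and states the result. Section~\ref{floq} analyzes the single-particle Floquet states. In Sec.~\ref{dtc} we construct the time crystal and prove its stability and rigidity. The many-body lifetime is derived in Sec.~\ref{life}, and Sec.~\ref{concl} concludes.

\section{Description of the system}
\label{sys}

\subsection{Single-particle problem}

We set $\hbar$, the atomic mass and the gravitational acceleration equal to one. The mirror is at height $\gamma\cos\omega t$ and the lid is a distance $L$ above it. Both are hard walls. In the frame of the mirror,
\be
H(t)=H_0+(\nu-\lambda\cos\omega t)z,\qquad H_0=\frac{p^2}{2}+z,\qquad 0<z<L,
\ee
with $\lambda=\gamma\omega^2$. The small parameter $\nu$ is a detuning. It can be removed by rescaling length and time, so it amounts to a slight change of the other parameters at fixed $\omega L^2$.

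Let $T=2\pi/\omega$, $\tau=sT$ and $\Omega=\omega/s$. The $s:1$ resonant orbit is $z_{\rm cl}(t)=t(\tau-t)/2$ for $0\le t\le\tau$, continued periodically. Its height, its action and its anharmonicity are
\be
h=\frac{\pi^2}{2\Omega^2},\qquad M=\frac{\pi^2}{3\Omega^3},\qquad \kappa=\frac{\Omega}{6M}.
\ee
The action $M$ is our large parameter, so that $h\sim M^{2/3}$, $\Omega\sim M^{-1/3}$ and $\kappa\sim M^{-4/3}$. We impose
\be
R\equiv\frac{4L^2}{\pi\tau}\in\mathbb N,\qquad M^{1/20}\le \ell\equiv L-h\le M^{1/10},\qquad q\equiv\frac{\gamma}{\kappa}=M^{\delta}.
\label{cond}
\ee
The first condition says that the revival time of the empty box is a multiple of $\tau$. The admissible values of $L$ are spaced by about $M^{-1/3}$, so many of them satisfy the second condition. The third fixes the depth of the resonance islands.

\subsection{Many-body problem}

For $N$ bosons with contact interactions in one dimension,
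\be
H_N(t)=\sum_{i=1}^NH_i(t)+\frac{g}{N-1}\sum_{i<j}\delta(z_i-z_j).
\ee
The thermodynamic limit is $N\to\infty$ at fixed $g$, which corresponds to $g_{\rm 1D}N$ in Ref.~\cite{GKHS}. A condensate wavefunction $e^{-i\mu t}u(z,t)$ of unit norm obeys the GPE
\be
i\partial_tu=\left(H+g|u|^2-\mu\right)u.
\label{gpe}
\ee
With $Q=1-|u\ra\la u|$, its excitations obey the number-conserving Bogoliubov equation
\be
i\partial_tv=\left(H+g|u|^2-\mu\right)v+gQ|u|^2Qv+gQu^2(Qv)^*.
\label{bog}
\ee
For $v\perp u$ this is the linearization of Eq.~(\ref{gpe}) at fixed norm, with the global phase removed.

\medskip
\noindent{\bf Theorem.} {\it Fix $s\ge2$ and $0<\varrho<1/s$. There are $\delta,a>0$ with the following property. For all sufficiently large $M$ and every $L$ satisfying (\ref{cond}), there is a detuning $|\nu|\le M^{-3}$ such that for every $g$ with $M^{-2a}\le|g|\le M^{-a}$:
\begin{enumerate}
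\item[(i)] Equation~(\ref{gpe}) has a solution with $u(t+sT)=u(t)$ and $|\la u|z|u\ra-z_{\rm cl}(t)|\le\varrho h$ for all $t$.
\item[(ii)] Every solution of Eq.~(\ref{bog}) is bounded in $L^2$ for all times.
\item[(iii)] If the $N$ atoms start in $u(0)^{\otimes N}$ and evolve with $H_N(t)$, the mean fraction of atoms outside $u(t)$ is at most
\be
C_*(1+t)^{26}N^{-1/8},
\label{main}
\ee
where $C_*$ is independent of $N$ and $t$.
\item[(iv)] Statements (i)--(iii) persist under sufficiently small changes of $\lambda$ and $g$, of $\omega$ and $L$ at fixed $R$, and under the addition of any sufficiently weak, smooth, $T$-periodic potential.
\end{enumerate}}

Since $z_{\rm cl}(0)=0$ and $z_{\rm cl}(jT)\ge2h/s$ for $0<j<s$, no shorter multiple of $T$ is a period of the motion. The translates $u(t-jT)$ are the $s$ symmetry-broken states.

In the proof we first choose $\delta\le1/100$ small, then $a$ large, then an accuracy exponent $B$ large, and finally $M$ large. The letters $c$ and $C$ denote positive constants. The exponents in powers $M^{\pm C}$ never depend on $a$ or $B$, and the constants in $O(\delta)$ depend only on $s$. A quantity is negligible if it is smaller than every power of $1/M$. We write $X^k$ for the domain of $H_0^{k/2}$, $k=0,1,2$, with norm $\|\cdot\|_k$.

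\section{Floquet states}
\label{floq}

In this section we show that, for a suitable $\nu$, the resonant band is separated from every other quasi-energy and from every pair resonance.

\subsection{Static mirror}

Write ${\rm Ai}(-2^{1/3}E)=A(E)\sin\vartheta(E)$ and ${\rm Bi}(-2^{1/3}E)=A(E)\cos\vartheta(E)$, with $\vartheta(-\infty)=0$. We use the following standard properties \cite{DLMF}. The function $k=\vartheta'=2^{1/3}/(\pi A^2)$ is positive and increasing. For $E\le0$ we have $\vartheta\le Ck$, and both decay faster than any power of $|E|$. For large $E$ in a sector around the positive axis,
\be
\vartheta=\tfrac13(2E)^{3/2}+\tfrac\pi4+O(E^{-3/2}),\qquad k=\sqrt{2E}\,[1+O(E^{-3})].
\label{airy}
\ee

Let $\phi_n$ be the eigenfunctions of $H_0$, with $\phi_n'(0)>0$. Their energies satisfy $\vartheta(E_n)-\vartheta(E_n-L)=n\pi$. Since $k(E)-k(E-L)\le C\sqrt L$,
\be
E_{n+1}-E_n\ge c\,\Omega .
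\label{spacing}
\ee
Multiplying the potential $z$ by $G$ changes the two arguments of $\vartheta$ to $G^{-2/3}E$ and $G^{-2/3}(E-GL)$. The Hellmann-Feynman theorem at $G=1$ then gives the mean height
\be
\bar z_n=\frac{2E_n}{3}-\frac L3\,\frac{\rho}{1-\rho},\qquad \rho=\frac{k(E_n-L)}{k(E_n)}.
\label{zbar}
\ee
If $E_n$ exceeds $L$ by at most a small multiple of $\sqrt L$, then $\rho\ge c/\sqrt L$ and $\bar z_n\le2L/3-c\sqrt L$. For larger $E_n$, Eq.~(\ref{airy}) allows us to replace $\rho$ by $\rho_0=(1-L/E_n)^{1/2}$ at a cost $o(1)$. This gives $\bar z_n=2L/3-L\rho_0/[3(1+\rho_0)]+o(1)$, which obeys the same bound. Hence, for all $n$,
\be
\bar z_n\le 2L/3.
\label{zmax}
\ee

Put $D=\ell^{3/2}$. We call a level {\it far} if $\bar z_n\le2h/3-D$, and {\it near} otherwise. Define
\be
x_n=n-\tfrac14-M,\qquad d_n=E_n-h-x_n\Omega .
\ee
Levels with $|E_n-h|\le\ell/2$ feel the lid negligibly and are near. For them \cite{Goodmanson},
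\be
d_n=-\kappa x_n^2+O\!\left(\kappa+\kappa|x_n|^3/M\right),\qquad \la\phi_n|z|\phi_{n'}\ra=-\frac1{(E_n-E_{n'})^2}\quad(n\ne n'),
\label{local}
\ee
up to negligible terms.

A general near level has $h-3D/2<E_n<L$ and $\rho\le CD/L$, by Eq.~(\ref{zbar}). Thus $\vartheta(E_n-L)\le CD/\sqrt L$, and the lid shifts the level by $O(D/L)$. The shift is non-negligible only for $E_n>h+\ell/2$, where $\kappa x_n^2\ge c\ell^2/L\gg D/L$. Therefore every near level satisfies
\be
d_n=-\kappa x_n^2[1+o(1)]+O(\kappa),\qquad |d_n|\le CD^2/L=o(\Omega).
\label{near}
\ee

\subsection{Wannier wavepackets}

We now construct the resonant wavepackets to arbitrary accuracy, first for $\nu=0$. In the laboratory frame, free fall is solved exactly by
\be
\chi(z,t)=\sum_{|x_n|\le M^{1/8}}(-1)^{n+1}b(x_n)\,{\rm Ai}\!\left[2^{1/3}(z-\mathcal E_n)\right]e^{-i\mathcal E_nt},\qquad \mathcal E_n=h+x_n\Omega+\kappa\Gamma .
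\label{ansatz}
\ee
We choose $b(x)$ and $\Gamma$ so that $\chi$ nearly vanishes on the mirror. Its value there is proportional to $\sum_nb(x_n)F(x_n,t)e^{-ix_n\Omega t}$, where
\be
F(x,t)=\frac{\Omega}{\pi\kappa}\frac{A(E)}{A(h)}\sin\!\left[\vartheta(E)-\pi\left(M+\tfrac14+x\right)\right],\qquad E=h+x\Omega+\kappa\Gamma-\gamma\cos\omega t .
\ee
Expanding Eq.~(\ref{airy}) around $h$ gives
\be
F=\Gamma+c_0+x^2-q\cos\omega t+r,
\ee
where $c_0=O(1)$ is a constant. The remainder $r$ is analytic and $O(M^{-5/8})$ for complex $|x|\le2M^{1/8}$, $|\Gamma|\le M^{1/4}$ and $|{\rm Im}\,\omega t|\le1$. Its Fourier coefficients $r_j(x,\Gamma)$ in $\omega t$ are real for real arguments and decay as $e^{-|j|}$. The boundary condition therefore becomes
\be
(\Gamma+c_0+x^2)b(x)-\frac q2\left[b(x+s)+b(x-s)\right]+\sum_jr_j(x-js,\Gamma)\,b(x-js)=0 .
\label{diff}
\ee

We solve this equation approximately for all real $x$. Put
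\be
\Delta=(qs^2/2)^{1/4},\qquad x=\Delta y,\qquad \Gamma=q-c_0-\Delta^2\tilde\Gamma ,
\ee
and Taylor expand the shifts and the $r_j$. Equation~(\ref{diff}) turns into
\be
\left(-\partial_y^2+y^2-\tilde\Gamma+\Delta^{-2}\mathcal P\right)b=0,
\ee
where $\mathcal P$ is a polynomial in $y$, $\partial_y$ and $\tilde\Gamma$ with bounded real coefficients. On a Gaussian times a polynomial, the Taylor remainder is an arbitrarily high power of $1/M$ if enough terms are kept. The oscillator ground state is nondegenerate and $\Delta\sim M^{\delta/4}$. Hence Rayleigh-Schr\"odinger theory of finite order solves Eq.~(\ref{diff}) to any prescribed power of $1/M$. It gives a real $\tilde\Gamma=1+O(\Delta^{-2})$ and $b=e^{-y^2/2}[1+\Delta^{-2}\times\text{polynomial}]$.

Next we pass to the frame of the mirror. With $f=\gamma\cos\omega t$, the transformed function is $\chi(z+f,t)\exp[-if'z+i\int^t(f-f'^2/2)dt]$. We subtract its small boundary value times a fixed bump function, and cut off the negligible Airy tails at the lid. After normalization we obtain a $\tau$-periodic function $w_0$ and a real number $\varepsilon$. The translates $w_j(t)=w_0(t-jT)$, $j=0,\dots,s-1$, all satisfy
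\be
\|(H-i\partial_t-\varepsilon)w_j\|\le M^{-B}
\label{quasi}
\ee
uniformly in $t$, and they are bounded by $M^C$ in $X^2$.

For $\nu\ne0$ the same construction applies with $h$, $M$ and $1/\kappa$ multiplied by $(1+\nu)^2$. Since $M\Omega=2h/3$,
\be
\varepsilon(\nu)=(1+\nu)^2\frac h3-\frac\Omega4+\gamma-\kappa\Delta^2+O(\kappa),\qquad \varepsilon'(\nu)=\frac{2h}{3}+o(1).
\label{eps}
\ee
The derivative follows from Cauchy's estimate, because the finite series for $\Gamma$ is analytic in $\nu$. The explicit formulas also bound $\varepsilon''$ and $\partial_\nu w_j$ by $M^C$.

The argument of each Airy function in Eq.~(\ref{ansatz}) differs from that in $\phi_n$ by $O(\kappa x_n^2+\gamma)$. This changes the function by a relative amount $O[(x_n^2+q)/M]$, and the phase factors are $1+O(q/M)$. Thus, in $L^2$,
\be
w_j=\sum_nb_n\phi_ne^{-in\Omega(t-jT)}+O(M^{-1/2}),
\label{gauss}
\ee
where $b_n\propto b(x_n)$ and $\sum b_n^2=1$. The $w_j(t)$ are therefore orthonormal up to $O(M^{-1/2})$. Inserting Eq.~(\ref{local}) reproduces the Fourier series of the classical orbit,
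\be
\la w_0|z|w_0\ra=\frac{2h}3-\frac2{\Omega^2}\sum_{m\ge1}\frac{\cos m\Omega t}{m^2}+o(h)=z_{\rm cl}(t)+o(h).
\label{orbit}
\ee

We also need the interaction coefficients. We claim that
\be
W_{ijkl}\equiv\frac1\tau\int_0^\tau\!dt\!\int\!dz\,w_i^*w_j^*w_kw_l=W\left[\delta_{ij}\delta_{jk}\delta_{kl}+O(\delta)\right],\qquad W\equiv W_{0000}\ge\frac cL .
\label{W}
\ee
The lower bound is the Cauchy-Schwarz inequality. The error in Eq.~(\ref{gauss}) has a derivative of norm at most $CM^{1/3+\delta}$. By $\|f\|_{L^4}\le C\|f\|^{3/4}\|f'\|^{1/4}$ it is $o(W^{1/4})$ in $L^4$ and can be dropped.

The time average leaves integrals $\int\phi_{n_1}\phi_{n_2}\phi_{n_3}\phi_{n_4}dz$ with $n_1+n_2=n_3+n_4$, and only $|x_{n_i}|\le M^\delta$ matters. For $z<h$ these functions have the envelope $C\Omega^{1/2}(1+h-z)^{-1/4}$, and above $h$ they decay exponentially. The region $h-z>M^{2/3-4\delta}$ contributes at most $C\delta\,\Omega^2\ln M$. In the remaining region the four functions $(-1)^n\phi_n$ coincide up to $O(M^{-\delta})$ times the envelope, and the integral is of order $\Omega^2\ln M$. All these integrals therefore have a common value, up to a factor $1+O(\delta)$.

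What remains of $W_{ijkl}$ is the overlap of four functions $\sum_nb_ne^{in(\theta+2\pi j/s)}$ of an angle $\theta$. They are peaks of width $1/\Delta$ at $s$ distinct points, so the overlap is negligible unless all four indices agree. This proves Eq.~(\ref{W}).

\subsection{Highly excited atoms}

Let $U(t)$ be the propagator of $H(t)$. It is bounded on each $X^k$ for $t\le\tau$, because $\lambda L\tau=o(1)$. By the first condition in (\ref{cond}), the propagator $U_0=e^{-i\tau p^2/2}$ of the empty box has eigenvalues $e^{-2\pi in^2/R}$, so $U_0^R=1$. We claim that
\be
U(\tau)=e^{-i\tau(1+\nu)L/2}(U_0+S),\qquad \|S\|_{X^k\to X^{k+1}}\le M^C\quad(k=0,1).
\label{smooth}
\ee

In the sine basis, $z-L/2$ has elements $-8Lnm/[\pi^2(n^2-m^2)^2]$ for odd $n-m$ and zero otherwise. Hence $z-L/2=[p^2/2,Y]$, where
\be
|Y_{nm}|\le\frac{CL^3}{|n-m|^3(n+m)}.
\ee
Schur's test shows that $Y$ maps $X^k$ to $X^{k+1}$ for $k=0,1$, with norm at most $M^C$. Put $G(t)=1+\nu-\lambda\cos\omega t$, and let $V(t)$ be the propagator of $p^2/2+G(t)(z-L/2)$. It differs from $U(t)$ by a scalar phase. Integrating Duhamel's formula by parts gives
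\be
U_0^{-1}V(\tau)-1=-\Big[Ge^{itp^2/2}YV\Big]_0^\tau+\int_0^\tau e^{itp^2/2}\,Y\left[G'-iG^2(z-L/2)\right]V\,dt .
\ee
Every term contains the factor $Y$, which proves Eq.~(\ref{smooth}).

Write $\tilde U=e^{i\tau\varepsilon}U(\tau)$ and denote its eigenvalues by $e^{-i\tau\xi_\alpha}$. All distances between quasi-energies $\xi$ are understood modulo $\Omega$. By telescoping, $\tilde U^R$ differs from a scalar by an operator from $X^0$ to $X^1$ of norm at most $M^C$. The $j$th singular value of this operator is at most $M^C/j$. Consequently $\tilde U$ has a complete set of eigenvectors, and the $\xi_\alpha$ can accumulate only at
\be
\mathcal A=(1+\nu)L/2-\varepsilon+(\Omega/R)\mathbb Z .
\ee
Moreover,
\be
\#\{\alpha:{\rm dist}(\xi_\alpha,\mathcal A)\ge\eta\}\le M^C/\eta .
\label{count}
\ee
Finally, suppose that ${\rm dist}(\xi,\mathcal A)\ge M^{-C}$. Moving $S$ to the other side of the equation and using Eq.~(\ref{smooth}) twice gives
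\be
\|y\|_2\le M^C\left(\|y\|_0+\|(\tilde U-e^{-i\tau\xi})y\|_2\right).
\label{boot}
\ee

\subsection{Mean height of resonant states}

For $r=1,2$, consider the Floquet Hamiltonian of $r$ distinguishable, non-interacting atoms,
\be
\mathcal K_r(\nu)=\sum_{i=1}^rH_i(t)-i\partial_t-r\varepsilon(\nu),
\ee
acting on $\tau$-periodic functions with the time-averaged scalar product. Its eigenvalues are the sums of $r$ quasi-energies $\xi_\alpha$, plus multiples of $\Omega$. We prove two estimates for normalized $\Psi$. First, for any real $\xi$,
\be
\|(\mathcal K_1-\xi)\Psi\|\le\kappa\quad\Longrightarrow\quad\la\Psi|z|\Psi\ra\le 2L/3+o(1).
\label{one}
\ee
Second, if $\Psi$ is orthogonal to all products $w_i\otimes w_j$, then
\be
\|\mathcal K_2\Psi\|\le\kappa\quad\Longrightarrow\quad\la\Psi|\partial_\nu\mathcal K_2|\Psi\ra\le-1 .
\label{two}
\ee

We use the basis of ``sites'' $\phi_{n_1}\cdots\phi_{n_r}e^{-im\Omega t}$. In this basis $\mathcal K_r$ is a diagonal operator $\mathcal D$ plus $\sum_i(\nu-\lambda\cos\omega t)z_i$, whose norm is at most $C\gamma$. Hence $\|(\mathcal D-\xi)\Psi\|\le C\gamma$, with $\xi=0$ in the second case. The component of $\Psi$ outside a window $|\mathcal D-\xi|\le c\,\Omega$ thus has norm $O(q/M)$, and it contributes $O(Lq/M)=o(1)$ to the mean height. If $c$ is small, Eq.~(\ref{spacing}) shows that $z_i$ does not connect different sites inside the window. The mean of $\sum_iz_i$ is therefore an average of $\sum_i\bar z_{n_i}$, up to $o(1)$. With Eq.~(\ref{zmax}) this proves Eq.~(\ref{one}).

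For Eq.~(\ref{two}), let $\Lambda=M^{1/10}$. The component of $\Psi$ on sites with $|\mathcal D|>\Lambda\kappa$ has norm $O(q/\Lambda)$. We call a site {\it central} if $|\mathcal D|\le\Lambda\kappa$ and both its levels are near. By Eqs.~(\ref{near}) and (\ref{eps}), a central site has $m=n_1+n_2$ and $x_{n_i}^2\le C\Lambda$.

The drive changes one level and changes $m$ by at most $s$. If it connects a central site to another site with $|\mathcal D|\le\Lambda\kappa$, the new level is within $\omega+2\Lambda\kappa$ of the old one. The new site is then central as well. Let $\Psi_c$ be the central component of $\Psi$, and $\mathcal K_c$ the restriction of $\mathcal K_2$ to central sites. It follows that
\be
\|\mathcal K_c\Psi_c\|\le\kappa+C\gamma q/\Lambda\le2\kappa .
\label{central}
\ee

By Eqs.~(\ref{local}) and (\ref{eps}), $\mathcal K_c$ is, up to $O(\kappa)$, a restriction of the sum of two pendulum Hamiltonians
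\be
-\kappa x^2-\gamma(1-\cos s\theta)+\kappa\Delta^2,
\ee
where $\theta$ is conjugate to $x$. The large-depth asymptotics of the Mathieu bands \cite{DLMF} shows that each pendulum has $s$ eigenvalues of size $O(\kappa)$, and that all others lie below $-[2-o(1)]\kappa\Delta^2$. By the min-max principle, $\mathcal K_c$ has at most $s^2$ eigenvalues above $-\kappa\Delta^2$.

Equation~(\ref{central}) places $\Psi_c$ within $o(1)$ of the corresponding eigenspace. The same argument applies to the $s^2$ products $w_i\otimes w_j$. By Eq.~(\ref{gauss}) they are nearly orthonormal and concentrated on central sites, so they span this eigenspace up to $o(1)$. Since $\Psi$ is orthogonal to them, $\|\Psi_c\|=o(1)$.

Thus all but $o(1)$ of the weight of $\Psi$ is on sites that contain a far level. Using Eqs.~(\ref{zmax}) and (\ref{eps}), we obtain
\be
\la z_1+z_2\ra-2\varepsilon'\le\tfrac43\ell-[1-o(1)]D+o(1)\le-1,
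\ee
which is Eq.~(\ref{two}).

\subsection{Removal of resonances}

We now show that there are $|\nu|\le M^{-3}$ and $\eta=M^{-C}$ with the following properties. Exactly $s$ quasi-energies, which form the resonant band, are $O(M^{-B})$. All the others obey
\be
|\xi_\alpha|\ge\eta,\qquad|\xi_\alpha+\xi_\beta|\ge\eta,\qquad\text{and also}\quad{\rm dist}(0,\mathcal A)\ge\eta .
\label{gap}
\ee

The tool is the following argument. Consider a self-adjoint family
\be
\mathcal K(\nu_*+\zeta)=\mathcal K(\nu_*)+\zeta Z+O(\zeta^2M^C),\qquad\|Z\|\le M^C .
\ee
Assume that $\mathcal K(\nu_*)$ has at most $n_0\le M^C$ eigenvalues in some interval $[-M^{-C},M^{-C}]$. Let $\Pi$ be its spectral projector for a smaller interval $[-\eta_0,\eta_0]$, with $\eta_0\le\kappa$. We allow a set of nearly orthonormal ``band vectors'' $\Psi(\nu)$, with $\|\mathcal K(\nu)\Psi(\nu)\|\le M^{C-B}$ and Lipschitz constant $M^C$. Assume that $Z\le-1$ on the part of the range of $\Pi$ orthogonal to them. Choose
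\be
\eta_0\le\frac{M^{-C}}{n_0},\qquad\zeta_0\le\frac{\eta_0M^{-C}}{n_0},\qquad\eta'=\frac{\zeta_0}{20n_0},
\ee
with $\eta_0$ and $\zeta_0$ sufficiently small powers of $1/M$. Then, for some $0\le\zeta\le\zeta_0$, the number of eigenvalues of $\mathcal K(\nu_*+\zeta)$ in $[-\eta',\eta']$ is at most the number of band vectors.

To see this, consider the finite matrix $J(\zeta)=\Pi[\mathcal K(\nu_*)+\zeta Z]\Pi$. A unit vector $\Psi$ in the spectral subspace of $\mathcal K(\nu_*+\zeta)$ for $[-\eta',\eta']$ satisfies
\be
\|(1-\Pi)\Psi\|\le\zeta_0M^C/\eta_0,\qquad\|J\Pi\Psi\|\le\eta'+\zeta_0^2M^C/\eta_0\le2\eta' .
\ee
It therefore suffices to count the eigenvalues of $J$ in $[-3\eta',3\eta']$. For a band vector, subtracting its equations at $\nu_*$ and $\nu_*+\zeta$ gives $\|J\Pi\Psi(\nu_*)\|\le M^C\eta_0\zeta_0\le\eta'/2$. So $J$ is within $2\eta'$ of $0\oplus J_\perp$, where $J_\perp$ is its restriction to the complement of the band vectors. Each eigenvalue of $J_\perp$ decreases with slope at most $-1$, and lies in $[-5\eta',5\eta']$ only for a set of $\zeta$ of length at most $10\eta'$. These sets cover at most half of $[0,\zeta_0]$, which proves the assertion.

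We fix $\nu$ in three steps. Each step is small enough to preserve the inequalities obtained before it.
\begin{enumerate}
\item The quantity $(1+\nu)L-2\varepsilon$ has slope $-h[1+o(1)]/3$. We can therefore choose $0\le\nu\le M^{-3}/2$ so that its distance from $(\Omega/R)\mathbb Z$ is at least $M^{-3}$. Then $\mathcal A$ is at a distance at least $M^{-C}$ from $0$ and from $-\mathcal A$.
\item Apply the argument to the direct sum of the $R$ operators $\mathcal K_1+\xi_*$, where $\xi_*$ runs over $\mathcal A$ modulo $\Omega$, with no band vectors. Step 1 and Eq.~(\ref{count}) bound $n_0$. By Eq.~(\ref{one}), the mean of $Z=z+L/2-2\varepsilon'$ is at most $-h/6+o(h)$. We obtain $|\xi_\alpha+\xi_*|\ge\eta_2=M^{-C}$ for all $\alpha$ and all $\xi_*\in\mathcal A$.
\item Now $|\xi_\alpha+\xi_\beta|\le\eta_2/2$ forces both quasi-energies to be at least $\eta_2/2$ away from $\mathcal A$. Hence Eq.~(\ref{count}) bounds $n_0$ for $\mathcal K_2$. Apply the argument with the band vectors $w_i\otimes w_j$, using Eq.~(\ref{two}). Then $\mathcal K_2$ has at most $s^2$ eigenvalues within $M^{-C}$ of zero.
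\end{enumerate}
By Eq.~(\ref{quasi}), $\mathcal K_1$ has at least $s$ eigenvalues of size $O(M^{-B})$. Their pairwise sums already account for $s^2$ eigenvalues of $\mathcal K_2$. No other sum can be small, including the sum of a band and a non-band quasi-energy. This proves Eq.~(\ref{gap}).

\section{Discrete time crystals}
\label{dtc}

\subsection{Exact periodic solution}

Let $P$ be the spectral projector of $\tilde U$ on the resonant band, and let $v_j$ be the basis obtained by orthonormalizing the vectors $Pw_j(0)$. Equations~(\ref{boot}) and (\ref{gap}) bound the $v_j$, and the inverse of $\tilde U-1$ on the range of $1-P$, by $M^C$ in $X^2$. By Eqs.~(\ref{quasi}) and (\ref{gap}), $e^{i\varepsilon t}U(t)Pw_j(0)$ differs from $w_j(t)$ by $O(M^{C-B})$ in $L^2$ for $t\le\tau$. Interpolation with the $X^2$ bound makes the difference small in $L^4$ too. Hence Eq.~(\ref{W}) also holds for the freely evolving $v_j$.

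It is convenient to write the nonlinearity as $g|\psi|^2\psi/\|\psi\|^2$, since the norm is conserved. This map is smooth on $X^2$ away from zero. Let $\mathcal F(\psi)$ be the nonlinear evolution of $\psi$ over the time $\tau$, multiplied by $e^{i\tau\varepsilon}$. For $\|\psi\|\ge1/2$ and $\|\psi\|_2\le M^C$, Duhamel's formula gives
\be
\mathcal F(\psi)=\tilde U\left[\psi-\frac{ig}{\|\psi\|^2}\int_0^\tau U(t)^\dagger\,|U(t)\psi|^2\,U(t)\psi\,dt\right]+O(g^2M^C).
\label{map}
\ee
This estimate and those below also hold for first derivatives.

We seek a solution of $\mathcal F(\psi)=\beta\psi$ in the form
\be
\psi=v_0+\sum_{j=1}^{s-1}y_jv_j+y_\perp,\qquad Py_\perp=0,\qquad\beta=\la v_0|\mathcal F(\psi)\ra .
\ee
The $v_0$ component of the equation holds by the definition of $\beta$, and $\beta-1=O(gM^C)$. The component outside the band is
\be
(\tilde U-1)y_\perp=(\beta-1)y_\perp+O(gM^C).
\ee
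For large $a$ this is a contraction, with solution $y_\perp=O(gM^C)$ for every $y=(y_1,\dots,y_{s-1})$ with $|y|\le1/4$.

We insert this solution into the remaining components and divide by $g\tau W$. The errors are $O(gM^C+M^{C-B}/|g|)$, which is $o(1)$ by our choice of $a$ and $B$. With Eq.~(\ref{W}) we find
\be
y_j=|y_j|^2y_j+O(\delta),\qquad j=1,\dots,s-1 .
\ee
For small $\delta$ this is again a contraction, and $y=O(\delta)$.

Conservation of the norm forces $|\beta|=1$. Thus $\beta=e^{-i\tau(\mu-\varepsilon)}$, with a real
\be
\mu=\varepsilon+gW[1+O(\delta)].
\label{mu}
\ee
The function $u(t)=e^{i\mu t}\psi(t)/\|\psi\|$ is an exactly $\tau$-periodic solution of Eq.~(\ref{gpe}). It is bounded by $M^C$ in $X^2$ and differs from $w_0(t)$ by $O(\delta)$ in $L^2$ at all times. Equation~(\ref{orbit}) then proves statement (i) for small $\delta$.

\subsection{Stability}

Write Eq.~(\ref{bog}) for the pair $(v,v^*)$, and let $\mathcal M$ be its evolution operator over the time $\tau$. It preserves the indefinite form $\sigma={\rm diag}(1,-1)$. If $\sigma\ge1/2$ or $\sigma\le-1/2$ on an invariant subspace, all powers of $\mathcal M$ have norm at most $\sqrt2$ there. We decompose the whole space into such subspaces and two fixed vectors.

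In operator norm,
\be
\mathcal M={\rm diag}(\tilde U,\tilde U^*)+O(gM^C),
\ee
where the star denotes complex conjugation. The spectrum of the first term, which is unitary, consists of three parts. These are the closure of the non-band eigenvalues of $\tilde U$, its complex conjugate, and $2s$ eigenvalues close to $1$. By Eq.~(\ref{gap}) the three parts are at least $M^{-C}$ apart, so their Riesz projectors change only by $O(gM^C)$. On the first two perturbed subspaces $\sigma$ is therefore uniformly positive and uniformly negative, respectively.

The third subspace is $O(gM^C)$-close to the span of the vectors $(v_j,0)$ and $(0,v_j^*)$. We evaluate $\mathcal M$ on it to first order in $g$, with the same errors as above. By Eqs.~(\ref{W}) and (\ref{mu}), the time-averaged operator $g|u|^2-(\mu-\varepsilon)$ is $0$ on $v_0$ and $-gW$ on the other $v_j$, up to $O(gW\delta)$. The two terms of Eq.~(\ref{bog}) that contain $Q$ are $O(gW\delta)$ within the band. Hence
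\be
\frac{\mathcal M-1}{i\tau gW}={\rm diag}(0,1,\dots,1;\,0,-1,\dots,-1)+O(\delta).
\ee
For small $\delta$, the eigenvalues near $1$ and those near $-1$ give two invariant subspaces on which $\sigma$ is definite. The remaining subspace has dimension two. It is spanned by $(u(0),0)$ and $(0,u^*(0))$, which $\mathcal M$ fixes exactly because $Qu=0$. Therefore
\be
\sup_n\|\mathcal M^n\|<\infty,
\label{power}
\ee
which is statement (ii). The sign of $g$ has played no role.

\subsection{Rigidity}

In the variables $z/L$ and $\omega t$, a change of $\omega$ and $L$ at fixed $R$ leaves the kinetic term unchanged. Each perturbation listed in (iv) therefore changes $\mathcal F$ and its derivative only slightly on $X^2$. Both contraction arguments persist, and $u$ changes continuously. Then $\mathcal M$ changes slightly in operator norm, so the separated spectral groups and their signatures persist too. The two fixed vectors remain exact. This proves (iv) for statements (i) and (ii). The proof of (iii) in Sec.~\ref{life} uses only these two statements and the regularity of $u$.

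The rigidity is due to the interactions. For $g=0$, the evolution over one period $T$ permutes the $w_j$ cyclically. The wavepacket $w_0$ is thus a superposition, with weights $1/s+o(1)$, of the $s$ exact Floquet states of the band. If two of their quasi-energies $\xi$ and $\xi'$ differ, its return amplitude falls to at most $1-2/s+o(1)$ after a time close to $\pi/|\xi-\xi'|$.

If they coincide, an arbitrarily weak $T$-periodic potential splits them, provided that the two states have different densities. They do. Equal densities imply equal currents by the continuity equation. The two solutions would then differ by a constant factor on an open region of space-time. By Holmgren's uniqueness theorem they would be proportional for all $z$, contradicting their orthogonality. Persistent subharmonic motion of the non-interacting wavepacket thus requires fine tuning.

\section{Many-body lifetime}
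\label{life}

In this section all parameters except $N$ and $t$ are fixed, and constants may depend on them. We know that $u$ is bounded in $X^2$ and $\partial_tu$ is bounded in $L^2$.

Following Refs.~\cite{LNS,NN}, write the exact state as $\sum_ku^{\otimes(N-k)}\otimes_s\varphi_k$, where $\varphi_k$ describes $k$ atoms orthogonal to $u(t)$. The Fock vector $\Phi_N=(\varphi_0,\dots,\varphi_N)$ starts in the vacuum. Let $\hat n$ be the number of excitations, and put
\be
\hat T=\int\hat\psi^\dagger(1+H_0)\hat\psi\,dz,\qquad\hat V=\int\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\,dz .
\ee
In this representation the condensate annihilation operator is replaced by $\sqrt{N-\hat n}$. Up to a global phase,
\be
i\partial_t\Phi_N=(\hat H_B+\hat R)\Phi_N
\ee
on the sectors with $\hat n\le N$. The quadratic Hamiltonian $\hat H_B$ generates Eq.~(\ref{bog}). It consists of a one-body part and the pair term $\frac g2\int u^2(Q\hat\psi)^{\dagger2}dz+{\rm h.c.}$ The remainder $\hat R$ has five parts \cite{NN}:
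\begin{itemize}
\item a bounded one-body operator times $O[(\hat n+1)/N]$;
\item a single creation or annihilation operator times $O(\hat n/\sqrt N)$;
\item the pair term times $O[(\hat n+1)/N]$;
\item the cubic term $\int u^*\hat\psi^\dagger\hat\psi\hat\psi\,dz$ and its adjoint, times $O(N^{-1/2})$;
\item the quartic term $g\hat V/[2(N-1)]$.
\end{itemize}
For excitation vectors $\Phi',\Phi''$ of norm at most one, with at most $K+2$ excitations, the Cauchy-Schwarz inequality gives
\be
|\la\Phi'|\hat R|\Phi''\ra|\le\frac{CK^2}{\sqrt N}\left(1+\|\hat V^{1/2}\Phi'\|\right)\left(1+\|\hat V^{1/2}\Phi''\|\right).
\label{rem}
\ee
The contact interaction is controlled by $|f(z)|^2\le2\|f\|\|f'\|$. For a $k$-particle vector this yields
\be
\la\varphi|\hat V|\varphi\ra\le Ck^{3/2}\|\varphi\|\,\la\varphi|\hat T|\varphi\ra^{1/2}.
\label{sob}
\ee

We first bound the exact state. The drive is a bounded potential, so the energy of the $N$ atoms grows at most as $CNt$. By Eq.~(\ref{sob}), the interaction energy is at most half the kinetic energy plus $CN$. As $Q$ is bounded on $X^1$, we get $\la\Phi_N|\hat T|\Phi_N\ra\le CN(1+t)$. Writing $\Phi_N^{\le K+2}$ for the part with at most $K+2$ excitations, we obtain
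\be
\|\hat V^{1/2}\Phi_N^{\le K+2}\|\le CK^{3/4}[N(1+t)]^{1/4}.
\label{exact}
\ee

Next, let $\Phi(t)$ be the vacuum evolved with $\hat H_B$. By Eq.~(\ref{sob}) and H\"older's inequality, the expectation values of the pair term, of $[\hat H_B,\hat n]$ and of $\partial_t\hat H_B$ are all bounded by
\be
C\la\hat n+1\ra^{3/4}\la\hat T+1\ra^{1/4}.
\label{form}
\ee
Thus $\hat H_B+C(\hat n+1)$ is comparable to $\hat T+1$, which also bounds its time derivative and its commutator with $\hat n$. Under these conditions the evolution exists and $\la\hat T\ra$ is finite at finite times \cite{LNS}.

The state $\Phi(t)$ is quasi-free, and $\la\hat n\ra$ is the squared Hilbert-Schmidt norm of the off-diagonal block of the Bogoliubov evolution. In particular, $[\sigma,\mathcal M]$ is Hilbert-Schmidt. Equation~(\ref{power}) and the identity
\be
[\sigma,\mathcal M^n]=\sum_{j=0}^{n-1}\mathcal M^j[\sigma,\mathcal M]\mathcal M^{n-1-j}
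\ee
show that this norm grows at most linearly in time. Wick's theorem then gives $\la\hat n^k\ra\le C_k(1+t)^{2k}$. Integrating $d\la\hat H_B\ra/dt=\la\partial_t\hat H_B\ra$ with the bound (\ref{form}), and using Eq.~(\ref{sob}), we find
\be
\la\Phi|\hat T|\Phi\ra\le C(1+t)^{10/3},\qquad\|\hat V^{1/2}\Phi\|\le C(1+t)^{5/2}.
\label{bogbounds}
\ee

Finally we compare the two states. Let $K$ be the integer part of $N^{1/24}$, and let $\hat P_K$ project on $\hat n\le K$. Then
\be
\left|\frac{d}{dt}\la\Phi_N|\hat P_K\Phi\ra\right|\le|\la\Phi_N|\hat R\hat P_K\Phi\ra|+|\la\Phi_N|[\hat H_B,\hat P_K]\Phi\ra| .
\ee
By Eqs.~(\ref{rem}), (\ref{exact}) and (\ref{bogbounds}), the first term is at most $C(1+t)^3K^3N^{-1/4}$. The second involves only pair terms that cross the cutoff. It is bounded by
\be
C\|\hat V^{1/2}\Phi_N^{\le K+2}\|\,\|\Phi^{\ge K-1}\|+CK^{3/4}\la\Phi|\hat T|\Phi\ra^{1/4}\|\Phi^{\ge K-1}\|^{1/2}.
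\ee
The 24th moment of $\hat n$ gives $\|\Phi^{\ge K-1}\|\le C(1+t)^{24}N^{-1/2}$. Both terms are therefore at most $C(1+t)^{25}N^{-1/8}$.

The overlap starts at one. Hence the probability of finding more than $K$ excited atoms is at most
\be
1-|\la\Phi_N|\hat P_K\Phi\ra|^2\le C(1+t)^{26}N^{-1/8}.
\ee
The mean depleted fraction exceeds this by at most $K/N$, which proves Eq.~(\ref{main}) and completes the proof of the theorem. In particular, the mean height of the cloud oscillates with period $sT$ for a time at least of order $N^{1/208}$. We have not tried to optimize this exponent.

\section{Summary and conclusions}
\label{concl}

We have proved that atoms bouncing in a vertically shaken box can form a discrete time crystal of any period $sT$. The full GPE has an exactly periodic wavepacket solution for either sign of the interaction. The solution is linearly stable and survives small changes of the drive. Its lifetime under the exact many-body Hamiltonian diverges with $N$ while all other parameters stay fixed. The earlier evidence for bouncing atoms, including the case $s=40$ of Ref.~\cite{GKHS}, was limited to finite times or to a finite number of modes.

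Two properties of the box make the proof possible. The commensurate lid confines the accumulation points of the quasi-energy spectrum to a finite set. Its position above the turning point gives the bouncing wavepacket nearly the largest possible mean height, so that a detuning moves all competing resonances in the same direction.

The result has definite limits. It needs the lid and the conditions (\ref{cond}), and it does not settle the problem of a single mirror with open space above it. It concerns large drop heights, deep resonance islands and weak interactions, with constants that we have not evaluated. In this regime tunneling is very slow, so the theorem is a statement of existence and stability and does not supply laboratory parameters. Whether the lid can be removed, and whether the lifetime grows faster than a power of $N$, remain open questions.

\end{document}
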